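\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\Lhat}{{\hat{\mathcal L}}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\Eh}{{\hat{\mathcal E}}}
\newcommand{\Ph}{{\hat P}}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Asm}{Assumption}

\title{Optimal flow Poincaré inequalities and exact decay rates for flip-reversible lifts}
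\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the flow Poincaré inequality of Eberle, Guillin, Hahn, Lörler and Michel, and find its optimal constant up to a universal factor, for Markov processes that are reversible up to a velocity flip. This class contains all their examples. If odd functions are dissipated at rate $\delta$, we show that the $L^2$ norm of the semigroup is at most $(1+2\lambda t)e^{-\lambda t}$, where $\lambda$ is the minimum of $\delta/2$ and the bottom of the real spectrum. Below $\delta/2$, this rate is exact. As a consequence, for every friction, Langevin dynamics in an $m$-strongly convex potential has at least the decay rate of the Gaussian case, which is $\sqrt m$ at critical damping. We also find the exact worst-case rate of randomised Hamiltonian Monte Carlo, the exact rate of a pair of jamming run-and-tumble particles, and a better rate for the Zig-Zag process.
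\end{abstract}

\section{Introduction}

For a reversible Markov process, the norm of the transition semigroup on centred square-integrable functions is exactly $e^{-\lambda t}$, where $\lambda$ is the spectral gap. No such formula is available for the non-reversible kinetic processes used in sampling and statistical mechanics. Their convergence is studied by hypocoercivity, either with modified norms \cite{DMS} or with space-time Poincaré inequalities \cite{AAMN,CLW,LW}. The second approach was connected to second-order lifts in \cite{EL24}.

Eberle, Guillin, Hahn, Lörler and Michel \cite{EGHLM} based it on the \emph{flow Poincaré inequality}
\begin{equation}\label{eq:FPI}
 \nu_T\int_0^T\norm{\Ph_tf}^2\diff t\ \le\ \int_0^T\ip{\Ph_tf}{-\Lhat\Ph_tf}\diff t
\end{equation}
for centred $f$, where $\nu_T$ will always denote the largest admissible constant. Their main result \cite[Theorem 12]{EGHLM} concerns lifts of a reversible diffusion with discrete spectrum and gap $m$, refreshed at rate $\gamma$. It states that
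\begin{equation}\label{eq:old}
 \frac1{\nu_T}\ \le\ C\Big(\gamma C_2^2+\frac{C_1^2}{\gamma}+\frac1{\gamma m_v}\Big(1+\frac1{mT^2}\Big)\Big).
\end{equation}
Here $m_v$ is a coercivity constant in the velocity, and $C_1,C_2$ come from two estimates, (C1) and (C2), on the interaction of transport and refreshment. The bound is one-sided.

Discreteness of the spectrum is now known to be dispensable \cite{BS,BLW}. Fan, Li and Lu \cite{FLL} obtained the same order for Langevin dynamics with a modified norm and explicit constants, and Dubail \cite{Dub} developed a discrete-time version. The closest work is that of Eberle and Lörler \cite{EL26}. They show that Chatterjee's singular value gap \cite{Cha} of the generator governs the relaxation of time averages, but in general not that of the semigroup. For the semigroup they obtain a characterisation up to constants through the singular value gap of the two-point motion, using Wei's theorem \cite{Wei} on resolvent bounds along the whole imaginary axis. None of these results identifies the exact decay rate.

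\medskip

We use a symmetry that plays no role in \eqref{eq:old}, although every example in \cite{EGHLM} has it: the time reversal of the process is its image under a velocity flip $J$. This gives the identity
\[
 \ip{\Ph_tf}{J\Ph_tf}\ =\ \ip{f}{J\Ph_{2t}f}.
\]
The left-hand side differs from $\norm{\Ph_tf}^2$ only through the odd part of $\Ph_tf$, which is dissipated. The right-hand side is linear in the semigroup, so its time integral is a resolvent at a real point. This leads to two results. Theorem~\ref{thm:FPI} replaces \eqref{eq:old} by the two-sided bound
\[
 \max\Big\{\frac1s,\frac1{\delta_T}\Big\}\ \le\ \frac1{\nu_T}\ \le\ \frac5s+\frac1{\delta_T}\Big(9+\frac{24}{s^2T^2}\Big),
\]
where $s$ is the singular value gap of the generator itself and $\delta_T$ measures the dissipation of odd functions. It needs no spectral assumption and no counterpart of (C1) or (C2). Theorem~\ref{thm:rate} identifies the exact decay rate whenever it is below half the dissipation rate, and gives the optimal prefactor. For lifts, Theorem~\ref{thm:lift} then bounds this rate with no loss of constants in the Gaussian case. These three theorems require the symmetry. For lifts without it we only prove a bound of the form \eqref{eq:old} under weaker hypotheses, by a known method (Proposition~\ref{prop:general}).

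The symmetry itself is classical, see \cite{AL} for its role in Monte Carlo methods. Hérau, Hitrik and Sjöstrand \cite{HHS} used it to show that the small eigenvalues of the low-temperature Kramers--Fokker--Planck operator are real. Bernard, Fathi, Levitt and Stoltz \cite{BFLS} used it in a Schur complement bound on the inverse generator, and Theorem~\ref{thm:FPI} converts such bounds into exponential decay. The threshold at half the damping is familiar from damped wave equations \cite{CZ}, as are variational principles for real eigenvalues of block operators \cite{Tre}. To our knowledge, the semigroup bounds below are new.

Our main application is to Langevin dynamics. If $\nabla^2U\ge mI$ and the friction is $2\sqrt m$, then
\[
 \norm{\Ph_tf}\ \le\ (1+2\sqrt m\,t)\,e^{-\sqrt m\,t}\norm f\qquad\text{for all centred }f\text{ and }t\ge0,
\]
in every dimension and with no upper bound on the Hessian. For the Gaussian target, this is within a factor $5/4$ of the true norm at all times. The explicit rate in \cite{FLL} is less than $0.09\sqrt m$. It needs only convexity and a Poincaré inequality, and under those assumptions we obtain $\sqrt{m/3}$.

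\medskip

Section~\ref{sec:lifts} introduces the setting and verifies the symmetry in the examples. Section~\ref{sec:main} contains the general results and their proofs. Sections~\ref{sec:langevin}, \ref{sec:rtp} and \ref{sec:zz} apply them to Langevin dynamics and randomised Hamiltonian Monte Carlo (RHMC), to run-and-tumble particles (RTPs), and to the Zig-Zag process.

\section{Second-order lifts and flip reversibility}\label{sec:lifts}

\subsection{Definitions and examples}

Let $(\Ph_t)$ be the strongly continuous transition semigroup on the real space $L^2(\hat\mu)$ of a Markov process with invariant probability measure $\hat\mu$ and generator $\Lhat$. Norms and inner products are those of $L^2(\hat\mu)$. Let $A$ be the restriction of $-\Lhat$ to the space $L_0^2(\hat\mu)\neq\{0\}$ of centred functions. Operator norms and spectra refer to this space. For $f\in\dom(A)$ we put $\Eh(f)=\ip f{Af}\ge0$, so that
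\begin{equation}\label{eq:energy}
 2\int_0^T\Eh(\Ph_tf)\diff t\ =\ \norm f^2-\norm{\Ph_Tf}^2 .
\end{equation}

\begin{Def}[Flip reversibility]
The semigroup is \emph{flip-reversible} if there is a linear operator $J=J^*=J^{-1}$ on $L^2(\hat\mu)$ with $J1=1$ and $\Ph_t^*=J\Ph_tJ$ for all $t\ge0$. We call $f_\pm=\frac12(f\pm Jf)$ the \emph{even} and \emph{odd} parts of $f$.
\end{Def}

Equivalently, $JA$ is self-adjoint. It suffices to check that $J\Lhat$ is symmetric on a core. Indeed, then $J\Lhat J\subseteq\Lhat^*$, and both operators generate contraction semigroups, so they coincide.

Now let $\pi$ be a measurable map from the state space onto a position space, and let $\mL$ be the generator of a reversible diffusion with invariant measure $\mu=\hat\mu\circ\pi^{-1}$. We identify $g\in L^2(\mu)$ with $g\circ\pi$, denote by $\Pi$ the orthogonal projection onto these functions, and set $\Lambda=-2\mL$.

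\begin{Def}[Second-order lifts \cite{EL24,EGHLM}]
The operator $\Lhat$ is a \emph{lift} of $\mL$ if $\mL$ has a core $\mathcal C\subseteq\dom(\Lhat)$ such that $Bg:=\Lhat g$ satisfies
\[
 \Pi Bg=0\qquad\text{and}\qquad\ip{Bg}{Bh}=\ip g{\Lambda h}\qquad\text{for all }g,h\in\mathcal C.
\]
It is \emph{weakly antisymmetric} if moreover $\mathcal C\subseteq\dom(\Lhat^*)$ and $\Lhat^*g=-Bg$ on $\mathcal C$.
\end{Def}

\begin{Exa}[Lifts of overdamped Langevin diffusions]\label{ex:langevin}
Let $\mu\propto e^{-U}\diff x$ be a probability measure on $\R^d$, where $U\in C^2(\R^d)$ tends to infinity at infinity. Then $\mathcal C=C_c^\infty(\R^d)$ is a core for $\Lambda=-\Delta+\nabla U\cdot\nabla$, see \cite[Example 3]{EGHLM}. Langevin dynamics and RHMC leave $\hat\mu=\mu\otimes\mathcal N(0,I)$ invariant and have generators
\[
 \Lhat=v\cdot\nabla_x-\nabla U\cdot\nabla_v+\gamma\Lhat_v,\qquad \Lhat_v=\Delta_v-v\cdot\nabla_v\quad\text{and}\quad\Lhat_v=\Pi-I,
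\]
respectively, with $\gamma>0$. In both cases $C_c^\infty(\R^{2d})$ is a core. For Langevin dynamics this is \cite[Theorem 3.5]{GS}. For RHMC it holds because the Hamiltonian flow preserves $C_c^1$ and $\Lhat_v$ is bounded. The flip $Jf(x,v)=f(x,-v)$ reverses the sign of the antisymmetric transport term and commutes with the symmetric operator $\Lhat_v$. Hence both processes are flip-reversible. By a cut-off in $v$, the functions $g\in\mathcal C$ and $Bg=v\cdot\nabla g$ lie in $\dom(\Lhat)\cap\dom(\Lhat^*)$, and both processes are weakly antisymmetric lifts.

The same holds for the Forward and Zig-Zag processes whenever $C_c^1$ is a core, since the formal adjoints computed in \cite[Section 5]{EGHLM} are the conjugates of the generators by $J$.
\end{Exa}

\subsection{Jamming run-and-tumble particles}\label{ssec:rtp}

The jamming RTP process with tumble rate $\omega>0$ lives on $[0,L]\times\{2,0,-2\}$. We recall its description from \cite[Theorem 5]{EGHLM}. With $Z=2+\omega L$, the measure $Z\hat\mu$ has densities $\omega/4$, $\omega/2$, $\omega/4$ on the three copies of $(0,L)$, and atoms of mass $1/2$ at $(L,2)$, $(L,0)$, $(0,0)$ and $(0,-2)$. Write $p,r,q$ for $f(\cdot,2),f(\cdot,0),f(\cdot,-2)$. Then $f\in\dom(\Lhat)$ if and only if $p,q\in H^1(0,L)$ and their values at the atoms agree with their traces. The generator is
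\begin{equation}\label{eq:rtpgen}
\begin{gathered}
 \Lhat f(\cdot,2)=2\cdot1_{(0,L)}p'+2\omega(r-p),\qquad \Lhat f(\cdot,-2)=-2\cdot1_{(0,L)}q'+2\omega(r-q),\\
 \Lhat f(\cdot,0)=\omega(p+q-2r),
\end{gathered}
\end{equation}
where $p(0)$ and $q(L)$ are traces. The map $v\mapsto-v$ does not preserve $\hat\mu$, so it has to be modified at the boundary.

\begin{Lem}\label{lem:rtp}
Let $J$ act by $v\mapsto-v$ for $0<x<L$, and by the exchanges $(L,2)\leftrightarrow(L,0)$ and $(0,-2)\leftrightarrow(0,0)$ at the boundary. Then the RTP process is flip-reversible, and $\Eh(f)\ge2\omega\norm{f_-}^2$ for all $f\in\dom(A)$.
\end{Lem}

\begin{proof}
The map defining $J$ is an involution preserving $\hat\mu$. Let $f,\tilde f\in\dom(\Lhat)$ and $(a,b,c)=(p,r,q)(L)$, and likewise for $\tilde f$. In $Z\ip{J\tilde f}{\Lhat f}-Z\ip{Jf}{\Lhat\tilde f}$ the interior jump terms cancel, and the transport terms give $\frac\omega2[\tilde qp-\tilde pq]_0^L$. The atoms at $L$ contribute
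\[
 \omega\tilde b(b-a)+\tfrac\omega2\tilde a(a+c-2b)-\omega b(\tilde b-\tilde a)-\tfrac\omega2a(\tilde a+\tilde c-2\tilde b)=\tfrac\omega2(\tilde ac-a\tilde c),
\]
which cancels the transport term at $L$. The endpoint $0$ is handled by the symmetry $(x,v)\mapsto(L-x,-v)$. Thus $J\Lhat$ is symmetric. Similarly, with dots standing for the mirror images at $0$ of the boundary terms,
\begin{align*}
 Z\Eh(f)&=\frac{\omega^2}2\int_0^L\big((p-r)^2+(q-r)^2\big)\diff x+\frac{3\omega}4(a-b)^2+\frac\omega4(b-c)^2+\cdots,\\
 Z\norm{f_-}^2&=\frac\omega8\int_0^L(p-q)^2\diff x+\frac14(a-b)^2+\cdots.
\end{align*}
The claim follows from $(p-r)^2+(q-r)^2\ge\frac12(p-q)^2$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:main}

\subsection{The optimal flow Poincaré constant}

For $T\in(0,\infty)$, recall that $\nu_T$ is the largest constant such that \eqref{eq:FPI} holds on $\dom(A)$. Let
\[
 s=\inf\{\norm{Af}\colon f\in\dom(A),\ \norm f=1\}
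\]
be the singular value gap, and let $\delta_T\in[0,\infty]$ be the largest constant such that
\[
 \delta_T\int_0^T\norm{(\Ph_tf)_-}^2\diff t\ \le\ \int_0^T\Eh(\Ph_tf)\diff t\qquad\text{for all }f\in\dom(A).
\]
In applications $\delta_T$ is bounded below through the following condition, which gives $\delta_T\ge\delta$.

\begin{Asm}\label{asm:odd}
There is $\delta\in(0,\infty)$ such that $\delta\norm{f_-}^2\le\Eh(f)$ for all $f\in\dom(A)$.
\end{Asm}

\begin{Thm}[Two-sided flow Poincaré inequality]\label{thm:FPI}
Let $(\Ph_t)$ be flip-reversible and $T\in(0,\infty)$. Then $\nu_T>0$ if and only if $s>0$ and $\delta_T>0$, and in that case
\begin{equation}\label{eq:twosided}
 \max\Big\{\frac1s,\frac1{\delta_T}\Big\}\ \le\ \frac1{\nu_T}\ \le\ \frac5s+\frac1{\delta_T}\Big(9+\frac{24}{s^2T^2}\Big).
\end{equation}
Under Assumption~\ref{asm:odd}, $s^2T^2$ may be replaced by $s\delta T^2$.
\end{Thm}

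The proof is given in Section~\ref{ssec:proofFPI}.

\begin{Rem}
\begin{enumerate}[(i)]
\item The two sides of \eqref{eq:twosided} agree up to a factor $38$ as soon as $T\ge1/s$, or $T\ge1/\delta$ under Assumption~\ref{asm:odd}. For such $T$, no bound on $\nu_T$, including \eqref{eq:old}, can be better than \eqref{eq:twosided} by more than this factor.
\item If $J\Pi=\Pi$, then $\norm{f_-}\le\norm{f-\Pi f}$. The velocity coercivity assumed in \cite{EGHLM} therefore gives $\delta_T\ge\gamma m_v$.
\item The condition $s>0$ alone is not sufficient. Uniform motion on a circle has $s>0$ and is flip-reversible with respect to a reflection, but it does not converge.
\end{enumerate}
\end{Rem}

\subsection{The exact decay rate}

Let $\nu=-\lim_{t\to\infty}t^{-1}\log\norm{\Ph_t}\in[0,\infty]$ be the decay rate. By submultiplicativity, $\norm{\Ph_t}\ge e^{-\nu t}$ for all $t>0$. Let $\lambda_\R=\inf(\spec(A)\cap\R)$, with $\inf\emptyset=\infty$. For $0\le\lambda\le\delta/2$, define
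\[
 \varphi_\lambda(t)\ =\ 1+2\lambda\int_0^te^{-(\delta-2\lambda)r}\diff r\ \le\ \min\Big\{1+2\lambda t,\ \frac{\delta}{\delta-2\lambda}\Big\}.
\]

\begin{Thm}[Exact rate and prefactor]\label{thm:rate}
Let $(\Ph_t)$ be flip-reversible and satisfy Assumption~\ref{asm:odd}. Then $\min\{\nu,\delta/2\}=\min\{\lambda_\R,\delta/2\}$, and for every $\lambda\ge0$ not exceeding this number,
\begin{equation}\label{eq:envelope}
 \norm{\Ph_t}\ \le\ \varphi_\lambda(t)\,e^{-\lambda t}\qquad\text{for all }t\ge0 .
\end{equation}
In particular, if $\lambda_\R<\delta/2$, then
\[
 1\ \le\ e^{\lambda_\R t}\norm{\Ph_t}\ \le\ \min\Big\{1+2\lambda_\R t,\ \frac\delta{\delta-2\lambda_\R}\Big\}\qquad\text{for all }t\ge0.
\]
\end{Thm}

We prove this in Section~\ref{ssec:proofrate}. The constant $\delta/(\delta-2\lambda_\R)$ cannot be lowered, see Remark~\ref{rem:gauss}. For $0<\lambda_\R<\delta/2$, the relaxation time $\inf\{t\colon\norm{\Ph_t}\le1/e\}$ lies in $[1/\lambda_\R,3/\lambda_\R]$, since $7<e^2$. Integrating \eqref{eq:envelope} gives $1/s\le3/\lambda$, so each decay estimate below also yields a flow Poincaré inequality through Theorem~\ref{thm:FPI}.

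\subsection{Rates for second-order lifts}

\begin{Asm}\label{asm:lift}
The operator $\Lhat$ is a weakly antisymmetric lift of $\mL$, and $\Lambda$ has a spectral gap $m>0$ on $L_0^2(\mu)$.
\end{Asm}

Our $m$ is twice the constant of the same name in \eqref{eq:old}. Under Assumption~\ref{asm:lift}, the set $\Lambda\mathcal C$ is dense in $L_0^2(\mu)$, and $\norm{Bg}^2\le\norm{\Lambda g}^2/m$ for $g\in\mathcal C$. For $\lambda\ge0$, let $M(\lambda)\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:M}
 \big(\ip{(A-\lambda)f}{Bg}+\ip f{\Lambda g}\big)^2\ \le\ M(\lambda)\,\norm{\Lambda g}^2\big(\Eh(f)-\lambda\norm{f-\Pi f}^2\big)
\end{equation}
for all $f\in\dom(A)$ and $g\in\mathcal C$.

\begin{Rem}
Testing against $Bg$ with $\Lambda g=\Pi f$ is the basic device of \cite{DMS,CLW}. In the setting of \cite{EGHLM}, splitting $f=\Pi f+(f-\Pi f)$ as is done there shows that (C1) and (C2) imply $M(0)\le(C_1+\gamma C_2)^2/\gamma$. Condition \eqref{eq:M} is weaker, because $\Eh$ also contains the dissipation produced by the jumps in the transport term.
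\end{Rem}

\begin{Thm}[Decay rate of a lift]\label{thm:lift}
Let Assumption~\ref{asm:lift} hold, let $(\Ph_t)$ be flip-reversible with $J\Pi=\Pi$, and suppose that $\delta\norm{f-\Pi f}^2\le\Eh(f)$ on $\dom(A)$ for some $\delta>0$. If $\nu<\delta/2$ and $M(\nu)<\infty$, then
\[
 \nu\,M(\nu)\ \ge\ 1 .
\]
Hence \eqref{eq:envelope} holds for every $\lambda\in(0,\delta/2]$ such that $M(r)<\infty$ and $rM(r)<1$ for all $r\in[0,\lambda)$.
\end{Thm}

For completeness, we record what remains true without the symmetry. The next statement contains \eqref{eq:old}. Its proof is the modified-norm argument of \cite{DMS,FLL} with a cut-off in time, and we claim no novelty for the method; see also \cite{BLW,EL26}.

\begin{Prop}\label{prop:general}
Let Assumption~\ref{asm:lift} hold. If $\delta\int_0^T\norm{(I-\Pi)\Ph_tf}^2\diff t\le\int_0^T\Eh(\Ph_tf)\diff t$ on $\dom(A)$ for some $\delta,T>0$, then
\[
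 \frac1{\nu_T}\ \le\ 11M(0)+\frac1\delta\Big(47+\frac{96}{mT^2}\Big).
\]
\end{Prop}

Both results are proved in Section~\ref{ssec:prooflift}.

\subsection{Proof of the two-sided flow Poincaré inequality}\label{ssec:proofFPI}

\begin{proof}[Proof of Theorem~\ref{thm:FPI}]
Since $JA$ is self-adjoint, $s>0$ if and only if $A$ has a bounded inverse. In that case $JA^{-1}$ is self-adjoint with norm $1/s$. For $f\in\dom(A)$ write $f_t=\Ph_tf$ and
\[
 y(t)=\norm{f_t}^2,\quad y_-(t)=\norm{(f_t)_-}^2,\quad j(t)=\ip{f_t}{Jf_t}=y(t)-2y_-(t),\quad D=\int_0^T\Eh(f_t)\diff t.
\]
Flip reversibility gives
\begin{equation}\label{eq:key}
 \ip{f_r}{Jf_t}\ =\ \ip f{J\Ph_{r+t}f}\ =\ j\Big(\frac{r+t}2\Big)\qquad\text{for all }r,t\ge0 .
\end{equation}

\emph{Lower bound.} Suppose that $\nu_T>0$. Clearly $\delta_T\ge\nu_T$. Applying \eqref{eq:FPI} to $f_{nT}$, summing over $n\ge0$ and using \eqref{eq:energy}, we get $\int_0^\infty y\le\norm f^2/(2\nu_T)$. As $y$ is non-increasing, $\norm{\Ph_t}^2\le1/(2\nu_Tt)$. So the semigroup decays exponentially and $A^{-1}=\int_0^\infty\Ph_t\diff t$. By \eqref{eq:key},
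\[
 |\ip f{JA^{-1}f}|\ =\ 2\Big|\int_0^\infty j\Big|\ \le\ 2\int_0^\infty y\ \le\ \frac{\norm f^2}{\nu_T}.
\]
By density and self-adjointness, $1/s\le1/\nu_T$.

\emph{Upper bound for long durations.} Suppose that $s,\delta_T>0$, and put $\Theta=1/s+2/\delta_T$. Summing over time windows as above gives $\int_0^\infty y_-\le\norm f^2/(2\delta_T)$. By \eqref{eq:key},
\[
 \int_0^Rj\ =\ \tfrac12\ip f{JA^{-1}(f-f_{2R})}
\]
is bounded in $R$. Thus $y=j+2y_-$ is integrable, so $f_t\to0$. Letting $R\to\infty$ yields $\int_0^\infty y\le\Theta\norm f^2/2$. If $T\ge\Theta$, then $y(T)\le\norm f^2/2$, so $D\ge\norm f^2/4$ by \eqref{eq:energy}. Hence $\int_0^Ty\le2\Theta D$, which implies the claim.

\emph{A static inequality.} Let $g\in\dom(A)$ and $h=A^{-1}g_+$. Then $\norm{g_+}^2=\ip g{Ah}$, and also $\norm{g_+}^2=\ip{Jg}{Ah}=\ip{JAg}h$. Averaging these two expressions gives
\[
 \norm{g_+}^2=\tfrac12\big(\ip g{Ah}+\ip{Ag}h\big)-\ip{(Ag)_-}{h_-}\le\Eh(g)^{1/2}\Eh(h)^{1/2}+\norm{(Ag)_-}\norm{h_-}.
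\]
Here $\Eh(h)=\ip h{g_+}\le\norm{g_+}^2/s$ and $\norm{h_-}\le\norm{g_+}/s$. Therefore
\begin{equation}\label{eq:static}
 \norm{g_+}^2\ \le\ \frac2s\,\Eh(g)+\frac2{s^2}\norm{(Ag)_-}^2 .
\end{equation}
Under Assumption~\ref{asm:odd} we also have $\norm{h_-}^2\le\norm{g_+}^2/(s\delta)$. Then $s^2$ may be replaced by $s\delta$ in \eqref{eq:static} and in the rest of the proof.

\emph{Upper bound for $T<\Theta$.} The probability density $\chi(t)=6t(T-t)/T^3$ on $[0,T]$ satisfies $\int\chi^2=6/(5T)$ and $\int(\chi')^2=12/T^3$. Let $g=\int_0^T\chi(t)f_t\diff t$. Then $g\in\dom(A)$ and $Ag=\int_0^T\chi'(t)f_t\diff t$. Since $\Eh^{1/2}$ is a seminorm, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gbounds}
 \Eh(g)\le\frac{6D}{5T},\qquad\norm{(Ag)_-}^2\le\frac{12D}{\delta_TT^3}.
\end{equation}
The function $\varrho(t)=2(\chi*\chi)(2t)$ is a probability density on $[0,T]$, bounded by $2\int\chi^2$. By \eqref{eq:key},
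\[
 \norm{g_+}^2\ \ge\ \ip g{Jg}\ =\ \int_0^T\varrho\,(y-2y_-)\ \ge\ y(T)-\frac{24D}{5\delta_TT}.
\]
Combining this with \eqref{eq:static}, \eqref{eq:gbounds} and $y(0)=y(T)+2D$, we obtain
\[
 \int_0^Ty\ \le\ Ty(0)\ \le\ \Big(2T+\frac{12}{5s}+\frac{24}{5\delta_T}+\frac{24}{\delta_Ts^2T^2}\Big)D .
\]
Since $2T<2/s+4/\delta_T$, this proves \eqref{eq:twosided}.
\end{proof}

\subsection{Proof of the exact decay rate}\label{ssec:proofrate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix a real number $\lambda<\min\{\nu,\delta/2\}$, and put $\beta=\delta-2\lambda>0$ and $Q_t=e^{\lambda t}\Ph_t$. For a unit vector $f\in\dom(A)$, let now
\[
 y(t)=\norm{Q_tf}^2,\qquad j(t)=\ip{Q_tf}{JQ_tf}=\ip f{JQ_{2t}f}.
\]
Since $2\norm{(Q_tf)_-}^2=y-j$, Assumption~\ref{asm:odd} gives
\begin{equation}\label{eq:ode}
 y'\ =\ 2\lambda y-2\Eh(Q_tf)\ \le\ -\beta y+\delta j .
\end{equation}

\emph{The prefactor.} Assume that $\lambda\ge0$. With $c=\delta/\beta\ge1$ and $z=e^{-\beta t}$ we have $\varphi_\lambda(t)=c-(c-1)z$, and
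\begin{equation}\label{eq:super}
\begin{aligned}
 z+\delta\int_0^te^{-\beta(t-r)}\varphi_\lambda(2r)\diff r&=z+c^2(1-z)-c(c-1)z(1-z)\\
 &=\varphi_\lambda(t)^2-(c-1)z(1-z)\ \le\ \varphi_\lambda(t)^2 .
\end{aligned}
\end{equation}
The number $N=\sup_{t\ge0}\norm{Q_t}/\varphi_\lambda(t)$ is at least $1$, and it is finite because $\lambda<\nu$. We have $j(r)\le N\varphi_\lambda(2r)$. So \eqref{eq:ode}, Grönwall's inequality and \eqref{eq:super} give $y(t)\le N\varphi_\lambda(t)^2$. Taking the supremum over $f$ and $t$ yields $N^2\le N$, that is, $N=1$. This proves \eqref{eq:envelope} for $0\le\lambda<\min\{\nu,\delta/2\}$. The endpoint follows by continuity in $\lambda$ if $\nu>0$, and by contractivity if $\nu=0$.

\emph{The rate.} For real $\lambda<\nu$, the integral $\int_0^\infty Q_t\diff t$ converges and inverts $A-\lambda$. Hence $\nu\le\lambda_\R$. It remains to show that $\nu\in\spec(A)$ if $\nu<\delta/2$. Suppose not. Integrating \eqref{eq:ode} over $(0,\infty)$ gives
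\[
 (\delta-2\lambda)\int_0^\infty e^{2\lambda t}\norm{\Ph_tf}^2\diff t\ \le\ 1+\frac\delta2\norm{(A-\lambda)^{-1}}\qquad\text{for all }\lambda<\nu,
\]
and the right-hand side stays bounded as $\lambda\uparrow\nu$. By monotone convergence, $\tilde Q_t=e^{\nu t}\Ph_t$ satisfies $\int_0^\infty\norm{\tilde Q_tf}^2\diff t\le C$ with $C$ independent of $f$. We conclude as in Datko's theorem \cite{Dat}. By \eqref{eq:envelope}, $\norm{\tilde Q_t}\le c:=\delta/(\delta-2\nu)$ for all $t$, so
\[
 t\norm{\tilde Q_tf}^2\ \le\ c^2\int_0^t\norm{\tilde Q_rf}^2\diff r\ \le\ c^2C .
\]
For large $t$ this contradicts $\norm{\tilde Q_t}\ge1$.
\end{proof}

If $\nu<\delta/2$, the self-adjoint operator $J(A-\nu)$ is thus not invertible. By Weyl's criterion there are
\begin{equation}\label{eq:weyl}
 f_n\in\dom(A)\qquad\text{with}\qquad\norm{f_n}=1\quad\text{and}\quad(A-\nu)f_n\to0 .
\end{equation}
The following upper bound on the rate will be used to prove sharpness.

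\begin{Lem}\label{lem:test}
In the setting of Theorem~\ref{thm:rate}, let $g\in\dom(A)\setminus\{0\}$ be such that $g$ and $Ag$ are even. Then $\min\{\nu,\delta/2\}\le\Eh(g)/\norm g^2$.
\end{Lem}

\begin{proof}
Otherwise, choose $\lambda$ with $\Eh(g)/\norm g^2<\lambda<\min\{\nu,\delta/2\}$. The function $f=(A-\lambda)g$ is even and non-zero. For $r\in[0,\lambda]$ put $h_r=(A-r)^{-1}f$ and
\[
 F(r)=\ip f{h_r}=\Eh(h_r)-r\norm{h_r}^2 .
\]
Then $F(0)\ge0>F(\lambda)$, and $F'(r)=\ip{(A^*-r)^{-1}f}{h_r}=\ip{Jh_r}{h_r}$. Wherever $F(r)\le0$, we have $\delta\norm{(h_r)_-}^2\le r\norm{h_r}^2$ and hence $F'(r)\ge(1-2r/\delta)\norm{h_r}^2>0$. So $F$ cannot become negative, a contradiction.
\end{proof}

\subsection{Proofs for second-order lifts}\label{ssec:prooflift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Assumption~\ref{asm:odd} holds because $J\Pi=\Pi$. Take $f_n$ as in \eqref{eq:weyl}, and put $u_n=\Pi f_n$. Then $\Eh(f_n)\to\nu$, so $\limsup\norm{f_n-u_n}^2\le\nu/\delta<1/2$. Along a subsequence, $\norm{u_n}^2\to c>0$. Choose $g_n\in\mathcal C$ with $\Lambda g_n-u_n\to0$. Then $Bg_n$ is bounded, so the left-hand side of \eqref{eq:M} for $(f_n,g_n)$ and $\lambda=\nu$ tends to $c^2$. The right-hand side tends to $M(\nu)\,c\,(\nu-\nu(1-c))=\nu M(\nu)c^2$. Hence $\nu M(\nu)\ge1$. The last assertion follows from Theorem~\ref{thm:rate}.
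\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Assume that $M=M(0)<\infty$. The map $\Lambda g\mapsto Bg$ extends to an operator $R$ on $L_0^2(\mu)$ with $\Pi R=0$ and $\norm{Rh}^2=\ip h{\Lambda^{-1}h}\le\norm h^2/m$. For $f\in\dom(A)$ and $h=\Pi Af$, weak antisymmetry gives $\ip hg=\ip{f-\Pi f}{Bg}$ for $g\in\mathcal C$. Letting $\Lambda g\to h$ shows that $\norm{R\Pi Af}\le\norm{f-\Pi f}$.

Write $f_t=\Ph_tf=u_t+w_t$ with $u_t=\Pi f_t$, and let $\Phi(t)=\ip{f_t}{Ru_t}$. By the previous bound and \eqref{eq:M},
\begin{equation}\label{eq:Phi}
 |\Phi|\le\frac{\norm{u_t}\norm{w_t}}{\sqrt m},\qquad \Phi'\ \ge\ \norm{u_t}^2-\sqrt{M\Eh(f_t)}\,\norm{u_t}-\norm{w_t}^2 .
\end{equation}
Let $a=\min\{T/2,m^{-1/2}\}$ and $\psi(t)=\min\{1,t/a,(T-t)/a\}$. With integrals over $[0,T]$, put $D=\int\Eh(f_t)$, $X^2=\int\psi^2\norm{u_t}^2$ and $W^2=\int\norm{w_t}^2\le D/\delta$. Multiplying \eqref{eq:Phi} by $\psi^2$ and integrating by parts gives
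\[
 X^2\le\Big(\sqrt{MD}+\frac{2W}{a\sqrt m}\Big)X+W^2,\qquad\text{so}\qquad X^2\le2MD+\Big(2+\frac8{a^2m}\Big)W^2 .
\]
The function $y(t)=\norm{f_t}^2$ lies between $y(T)$ and $y(T)+2D$, and $\int(1-\psi^2)=4a/3\le2\int\psi^2$. Hence $\int y\le3(X^2+W^2)+3aD$, and
\begin{equation}\label{eq:almost}
 \frac1{\nu_T}\ \le\ 6M+\frac1\delta\Big(33+\frac{96}{mT^2}\Big)+\frac3{\sqrt m}.
\end{equation}
To absorb the last term, take $f=g-\mu(g)\ne0$ with $g\in\mathcal C$. Then $\Phi(0)=0$, and $\Phi(\infty)=0$ because \eqref{eq:almost} implies exponential decay. Integrating \eqref{eq:Phi} over $(0,\infty)$ gives, as above, $\int_0^\infty y\le(M+3/\delta)\norm f^2/2$. On the other hand, $\norm{f_t}\ge\norm f-t\norm{Bg}$, so $\int_0^\infty y\ge\norm f^3/(3\norm{Bg})$. The infimum of $\norm{Bg}^2/\norm f^2$ is $m$. Thus $3/\sqrt m\le\frac92(M+3/\delta)$, and the claim follows.
\end{proof}

\section{Convergence of Langevin dynamics and randomised HMC}\label{sec:langevin}

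Consider the processes of Example~\ref{ex:langevin}. Assume that
\begin{equation}\label{eq:U}
 m\Var_\mu(g)\le\int|\nabla g|^2\diff\mu\quad\text{for all }g\in\mathcal C,\qquad\text{and}\qquad\nabla^2U\ge\rho I,
\end{equation}
with $m>0$ and a real number $\rho\le m$. If $U$ is $m$-strongly convex, both conditions hold with $\rho=m$, see \cite[Section 4.8]{BGL}. Writing $\norm{\nabla^2g}$ for the $L^2(\mu)$ norm of the Frobenius norm, \eqref{eq:U} and Bochner's formula give
\begin{equation}\label{eq:bochner}
 \norm{\nabla g}^2\le\frac{\norm{\Lambda g}^2}m,\qquad\norm{\nabla^2g}^2\le\norm{\Lambda g}^2-\rho\norm{\nabla g}^2 .
\end{equation}
We set $\ell=2$ for Langevin dynamics and $\ell=1$ for RHMC, and
\[
 \lambda_G=\tfrac12\Big(\gamma-\sqrt{(\gamma^2-4m)_+}\Big).
\]

\begin{Thm}[Sharp rates]\label{thm:langevin}
Under \eqref{eq:U}, Theorem~\ref{thm:rate} applies with $\delta=\gamma$, and the following hold.
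\begin{enumerate}[(i)]
\item If $\nu<\min\{\gamma/2,\ell\gamma/3\}$, then
\[
 \frac{\nu(\gamma-\nu)}m+\Big(1-\frac\rho m\Big)\frac{2\nu}{\ell\gamma-\nu}\ \ge\ 1 .
\]
\item If $U$ is $m$-strongly convex, then \eqref{eq:envelope} holds with $\lambda=\lambda_G$ for Langevin dynamics, and with $\lambda=\min\{\lambda_G,\gamma/3\}$ for RHMC.
\item For all $\gamma$, $m$ and $d$, the rates in (ii) equal the infimum of $\nu$ over all $m$-strongly convex potentials.
\item If $U$ is convex and $\gamma=2\sqrt{m/3}$, then \eqref{eq:envelope} holds for Langevin dynamics with $\lambda=\sqrt{m/3}$.
\end{enumerate}
\end{Thm}

The best worst-case rate over $m$-strongly convex potentials is therefore exactly $\sqrt m$ for Langevin dynamics, attained at $\gamma=2\sqrt m$. For RHMC it is exactly $\sqrt{m/2}$, attained at $\gamma=3\sqrt{m/2}$.

\begin{proof}
(i) Let $f^{(n)}$ be the component of $f$ of Hermite degree $n$ in $v$. On the core, and by closure on $\dom(A)$,
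\[
 \Eh(f)\ \ge\ \gamma\norm{f^{(1)}}^2+\ell\gamma\sum_{n\ge2}\norm{f^{(n)}}^2 .
\]
So Theorems~\ref{thm:rate} and \ref{thm:lift} apply with $\delta=\gamma$. For $g\in\mathcal C$,
\[
 (-\Lhat^*-\lambda)Bg+\Lambda g\ =\ (\gamma-\lambda)\,v\cdot\nabla g+\big(v^\top\nabla^2g\,v-\Delta g\big).
\]
The two terms on the right have Hermite degrees $1$ and $2$, and the second has squared norm $2\norm{\nabla^2g}^2$. By the Cauchy--Schwarz inequality, \eqref{eq:M} holds for $0\le\lambda<\gamma/2$ with
\[
 (\gamma-\lambda)\norm{\nabla g}^2+\frac2{\ell\gamma-\lambda}\norm{\nabla^2g}^2
\]
in place of $M(\lambda)\norm{\Lambda g}^2$. Now insert the second bound in \eqref{eq:bochner}. The result is $\norm{\Lambda g}^2$ times an affine function of $\norm{\nabla g}^2/\norm{\Lambda g}^2\in[0,1/m]$. Hence
\[
 M(\lambda)\ \le\ \max\Big\{\frac2{\ell\gamma-\lambda},\ \frac{\gamma-\lambda}m+\frac{2(1-\rho/m)}{\ell\gamma-\lambda}\Big\}.
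\]
Since $2\nu/(\ell\gamma-\nu)<1$ when $\nu<\ell\gamma/3$, Theorem~\ref{thm:lift} gives (i).

(ii) If $\nu$ were smaller than the stated rate, (i) with $\rho=m$ would give $\nu(\gamma-\nu)\ge m$. But $r\mapsto r(\gamma-r)$ increases strictly on $[0,\lambda_G]$, up to the value $\min\{m,\gamma^2/4\}$. So $\nu\ge\lambda$, and Theorem~\ref{thm:rate} applies.

(iii) For $U=m|x|^2/2$, both generators preserve the span of the orthonormal pair $\sqrt m\,x_1,\ v_1$. On it, $A$ has the matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}0&\sqrt m\\-\sqrt m&\gamma\end{pmatrix},
\end{equation}
which has an eigenvalue of real part $\lambda_G$. So $\nu\le\lambda_G$.

For RHMC, consider also $U(x)=\sum_iu_n(x_i)$ with $u_n(x)=\sqrt{n^2x^2+n^{-2}}+mx^2/2$, which is $m$-strongly convex. Let $g$ be the centred Hamiltonian $U+|v|^2/2-\hat\mu(U+|v|^2/2)$. It is invariant under the Hamiltonian flow, so $g\in\dom(A)$ and $Ag=\gamma(|v|^2-d)/2$. Both $g$ and $Ag$ are even, and
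\[
 \frac{\Eh(g)}{\norm g^2}=\frac{\gamma d/2}{d/2+\Var_\mu(U)} .
\]
After the substitution $y=nx$, dominated convergence shows that $\Var_\mu(U)/d$ tends to the variance of $|y|$ under $\frac12e^{-|y|}\diff y$, which is $1$. The quotient thus tends to $\gamma/3<\gamma/2$, and Lemma~\ref{lem:test} gives $\limsup_n\nu\le\gamma/3$.

(iv) If $\nu<\gamma/2$, the left-hand side in (i) with $\rho=0$ is less than $\gamma^2/(4m)+2/3=1$. Hence $\nu\ge\gamma/2$.
\end{proof}

\begin{Rem}[Sharpness of the prefactor]\label{rem:gauss}
Let $U=m|x|^2/2$. If $\gamma>2\sqrt m$, the spectral projection of \eqref{eq:matrix} for the eigenvalue $\lambda_G$ has norm $\gamma/(\gamma-2\lambda_G)$. So for Langevin dynamics $e^{\lambda_Gt}\norm{\Ph_t}$ converges to the constant of Theorem~\ref{thm:rate}. If $\gamma=2\sqrt m$ and $\tau=\sqrt m\,t$, then exponentiating \eqref{eq:matrix} gives
\[
 \norm{\Ph_t}\ \ge\ \big(\tau+\sqrt{1+\tau^2}\big)e^{-\tau}\ \ge\ \tfrac45(1+2\tau)e^{-\tau}.
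\]
\end{Rem}

\section{Convergence of the jamming RTP process}\label{sec:rtp}

For the process of Section~\ref{ssec:rtp}, a rate of order $\omega/(1+\omega^2L^2)$ is proved in \cite[Section 4]{EGHLM}, with unspecified constants. Eigenvalues of closely related models are computed in \cite{MBE,DDK}, but in general eigenvalues do not control a non-normal semigroup. Theorem~\ref{thm:rate} shows that here they do.

\begin{Cor}
Let $\theta_*\in(0,\pi/2)$ be the solution of $2\theta_*+\omega L\sin\theta_*=\pi$, and let $\lambda_*=2\omega(1-\cos\theta_*)$.
\begin{enumerate}[(i)]
\item If $\omega L>2\pi/(3\sqrt3)$, then $\nu=\lambda_*<\omega$, and for all $t\ge0$,
\[
 e^{-\lambda_*t}\ \le\ \norm{\Ph_t}\ \le\ \min\Big\{1+2\lambda_*t,\ \frac\omega{\omega-\lambda_*}\Big\}e^{-\lambda_*t}.
\]
\item Otherwise, $e^{-2\omega t}\le\norm{\Ph_t}\le(1+2\omega t)e^{-\omega t}$ for all $t\ge0$.
\end{enumerate}
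\end{Cor}

As $\omega L\to\infty$, we have $\lambda_*\sim\pi^2/(\omega L^2)$, and the prefactor tends to $1$.

\begin{proof}
By Lemma~\ref{lem:rtp}, Theorem~\ref{thm:rate} applies with $\delta=2\omega$. We first find the eigenvalues $\lambda=2\omega(1-\cos\theta)$ of $A$ with $\theta\in[0,\pi/2)$. Put $w=p+q$. By \eqref{eq:rtpgen}, the equation $\Lhat f=-\lambda f$ is equivalent to
\[
 r=\frac w{2\cos\theta},\qquad p-q=\frac{w'}{\omega\cos\theta},\qquad w''=-\omega^2\sin^2\theta\;w,
\]
together with the equations at the atoms $(0,-2)$ and $(L,2)$, which read
\[
 \cos\theta\;w'(0)=-\omega\sin^2\theta\;w(0),\qquad\cos\theta\;w'(L)=\omega\sin^2\theta\;w(L).
\]
For $\theta=0$ the only solutions are constants, which are excluded. For $\theta>0$, the first boundary condition makes $w$ a multiple of $\cos(\omega x\sin\theta+\theta)$, and the second becomes $\sin(2\theta+\omega L\sin\theta)=0$. Hence $\lambda_*$ is the smallest real eigenvalue of $A$, and $\nu\le\lambda_*<2\omega$.

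Suppose that $\nu<\omega$, and take $f_n$ as in \eqref{eq:weyl}. By \eqref{eq:rtpgen}, $p_n$ and $q_n$ are bounded in $H^1(0,L)$, so they converge uniformly along a subsequence. Moreover, $(2\omega-\nu)r_n-\omega(p_n+q_n)$ tends to zero in $L^2(0,L)$ and at both endpoints. So $f_n$ converges in $L^2(\hat\mu)$ along this subsequence. As $A$ is closed, $\nu$ is an eigenvalue, and thus $\nu=\lambda_*$. We have shown that $\min\{\nu,\omega\}=\min\{\lambda_*,\omega\}$. Finally, $\lambda_*<\omega$ means $\theta_*<\pi/3$, which is equivalent to $\omega L>2\pi/(3\sqrt3)$.
\end{proof}

\section{PDMPs for sampling: the Zig-Zag process}\label{sec:zz}

Let $U$ be as in Example~\ref{ex:langevin} and satisfy \eqref{eq:U} with $\rho=-Km$, $K\ge0$. Assume also that $\partial_{kk}U\le L$ for all $k$ and some $L\ge0$. The Zig-Zag process with velocities uniform on $\{-1,1\}^d$ has the generator
\[
 \Lhat f=v\cdot\nabla_xf+\sum_{k=1}^d(v_k\partial_kU)_+\big(f(x,v-2v_ke_k)-f(x,v)\big)+\gamma(\Pi f-f).
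\]
As in \cite{EGHLM}, we assume that $C_c^1$ is a core; see \cite{DGM} for sufficient conditions.

\begin{Cor}\label{cor:zz}
We have $\norm{\Ph_t}\le\frac53e^{-\lambda t}$ for all $t\ge0$, where
\[
 \frac1\lambda\ =\ \frac{2\gamma+\sqrt L}m+\frac{5(1+K)}\gamma .
\]
\end{Cor}

The bound in \cite[Section 5.2]{EGHLM} has $L/(m\gamma)$ in place of $\sqrt L/m$, as do the bounds for Gaussian velocities in \cite{LW,LL}. For $K=0$, these reach the order $m/\sqrt L$ only when $\gamma$ is of order $\sqrt L$. Corollary~\ref{cor:zz} reaches it for all $\gamma\in[m/\sqrt L,\sqrt L]$, and gains a factor of order $L/m$ at the lower end of this range.

\begin{proof}
Expand $f=\sum_{I\subseteq\{1,\dots,d\}}f_I(x)\prod_{k\in I}v_k$. The symmetric part of the generator is diagonal in this expansion, and
\[
 \Eh(f)\ \ge\ \sum_{I\ne\emptyset}\int\Big(\gamma+\sum_{k\in I}|\partial_kU|\Big)f_I^2\diff\mu .
\]
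This holds with equality on the core, and extends to $\dom(A)$ by Fatou's lemma. So Theorem~\ref{thm:lift} applies with $\delta=\gamma$. Using $\Lhat^*=J\Lhat J$ and $v_k^2=1$, we find for $g\in\mathcal C$ and $0\le r<\gamma/2$ that
\[
 (-\Lhat^*-r)Bg+\Lambda g\ =\ \sum_k(\gamma-r+|\partial_kU|)\,v_k\partial_kg+\sum_{i\ne k}v_iv_k\partial_{ik}g .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:M} holds at $r$ with
\[
 \gamma\norm{\nabla g}^2+\sum_k\int|\partial_kU|(\partial_kg)^2\diff\mu+\frac4\gamma\norm{\nabla^2g}^2
\]
in place of $M(r)\norm{\Lambda g}^2$. As in \cite{EGHLM}, an integration by parts shows that $X_k=\norm{\partial_kU\,\partial_kg}$ satisfies $X_k^2\le L\norm{\partial_kg}^2+2X_k\norm{\partial_{kk}g}$. Thus $X_k\le\sqrt L\norm{\partial_kg}+2\norm{\partial_{kk}g}$, and by \eqref{eq:bochner},
\[
 \sum_k\int|\partial_kU|(\partial_kg)^2\diff\mu\ \le\ \sum_kX_k\norm{\partial_kg}\ \le\ \Big(\frac{\sqrt L}m+2\sqrt{\frac{1+K}m}\Big)\norm{\Lambda g}^2 .
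\]
Since $2\sqrt{(1+K)/m}\le\gamma/m+(1+K)/\gamma$, another use of \eqref{eq:bochner} gives $M(r)\le1/\lambda$. As $\lambda\le\gamma/5$, Theorem~\ref{thm:lift} yields \eqref{eq:envelope}, with $\varphi_\lambda\le\gamma/(\gamma-2\lambda)\le5/3$.
\end{proof}

\end{document}
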